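\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UF}{\mathbf{U}_N}
\newcommand{\GF}{\mathbf{G}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The CUE maximum by Jensen's inequality]
{The maximum of the CUE field by Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Haar distributed $N\times N$ unitary matrix $U_N$, we give a short
proof that
\[
 \sup_{N\ge2}\ \E\Bigl|\max_{|z|=1}\log|\det(1-zU_N)|
 -\log N+\tfrac34\log\log N\Bigr|<\infty .
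\]
This contains the second order asymptotics of Paquette and Zeitouni, and the
tightness theorem of Chhaibi, Madaule and Najnudel for this maximum. Two
applications of Jensen's inequality and a fourth moment bound at a single
point reduce the problem to a Gaussian estimate, whose proof is included.
\end{abstract}

\maketitle

\section{Introduction and Overview}\label{sec:intro}

Sample $U_N$ from the Haar measure on the $N\times N$ unitary matrices, write
$\T$ for the unit circle, and put
\[
 \UF(z)=\log|\det(1-zU_N)|,\qquad
 \UF^*=\max_{z\in\T}\UF(z),\qquad
 m_N=\log N-\tfrac34\log\log N .
\]
The study of $\UF^*$ began with the following prediction.

\begin{conjecture}[Fyodorov--Hiary--Keating \cite{FHK,FK}]\label{conj}
The sequence $\UF^*-m_N$ has a limit in distribution.
\end{conjecture}

Arguin, Belius and Bourgade \cite{ABB} confirmed the term $\log N$, and
Paquette and Zeitouni \cite[Theorem 1.2]{PZ} confirmed the term
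$-\frac34\log\log N$. We give a short proof of the latter result, in a
stronger form.

\begin{theorem}\label{thm}
We have $\sup_{N\ge2}\E|\UF^*-m_N|<\infty$. In particular, as $N\to\infty$,
\[
 \frac{\UF^*-\log N+\frac34\log\log N}{\log\log N}\longrightarrow0
 \qquad\text{in probability.}
\]
\end{theorem}

\subsection{Background and earlier work}

Chhaibi, Madaule and Najnudel \cite{CMN} proved tightness of the centered
maximum for all circular $\beta$ ensembles. Paquette and Zeitouni \cite{PZ2}
then proved Conjecture~\ref{conj}, and the limit law was recently identified
by Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ}. We say nothing here
about the limit law or about $\beta\ne2$.

The proofs in \cite{ABB,PZ,CMN,PZ2} apply a truncated second moment method to
a field derived from the random matrix. Much of their length goes into showing
that this field behaves like a Gaussian one, jointly at two points and on rare
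events. We need no estimate of that kind. We compare free energies instead,
and the comparison loses only an additive constant.

Our starting point, as in \cite{CMN}, is the model of Killip and Nenciu
\cite{KN}, which expresses the characteristic polynomial through orthogonal
polynomials on $\T$. The associated martingale appears in \cite{KS,CMN}.
Chhaibi and Najnudel \cite{CN} showed that its limit inside the disk is
Gaussian. Lambert and Najnudel \cite{LN} used the resulting description of the
martingale, as a conditional expectation of a Gaussian field, to study
subcritical multiplicative chaos. A uniform tail bound for the difference
between the martingale and its limit, on the scale we use, is given in
\cite{LNPZ} (see Section~1.2 there); our Lemma~\ref{lem:fourth} is an
elementary estimate of the same type. Working at distance about $1/N$ from
$\T$ is an idea from \cite{PZ}, and Proposition~\ref{prop:compare}(b) is an
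analogue of Johansson's inequality for exponential moments \cite{Joh} that is
used there. The free energy underlies the heuristics of \cite{FB,FHK}. What
appears to be new is the two-sided transfer of the free energy in
Proposition~\ref{prop:compare}, and its use at two temperatures to locate the
maximum.

\subsection{Deterministic reduction}

Fix $N\ge2$, and let $K=2^n$ be the power of two with $4N\le K<8N$. Set
\[
 r=e^{-1/N},\qquad
 \Lambda=\{re^{2\pi ix/K}:x\in\Z_K\},\qquad \Z_K=\Z/K\Z .
\]
We identify $\Lambda$ with $\Z_K$, and write $d(x,y)$ for the distance on this
cycle.

\begin{lemma}\label{lem:grid}
Every polynomial $Q$ of degree at most $N$ satisfies
$\max_\T|Q|\le13\max_\Lambda|Q|$.
\end{lemma}

\begin{proof}
Let $A=\max_{|z|=r}|Q(z)|$. The maximum principle for $Q(z)/z^N$ on
$\{|z|\ge r\}\cup\{\infty\}$ gives $\max_\T|Q|\le r^{-N}A=eA$. By Bernstein's
inequality, the derivative of $t\mapsto Q(re^{it})$ is bounded by $NA$. Every
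angle is within $\pi/(4N)$ of the argument of a point of $\Lambda$, so
$A\le\max_\Lambda|Q|+\pi A/4$. Finally, $e/(1-\pi/4)<13$.
\end{proof}

For a real vector $f$ with a finite index set, and $p>0$, define the
\emph{free energy}
\[
 F_p(f)=\frac1p\log\sum_xe^{pf(x)} .
\]
It is convex and Lipschitz in $f$, and nonincreasing in $p$. Since
$e^{\max f}\le(\sum e^{3f})^{1/3}$ and
$\sum e^{4f}\le e^{\max f}\sum e^{3f}$, we have
\begin{equation}\label{eq:sandwich}
 4F_4(f)-3F_3(f)\ \le\ \max f\ \le\ F_3(f).
\end{equation}

\subsection{Gaussian field}

Let $\GF$ be the centered Gaussian vector indexed by $\Lambda$ with
\[
 \E\,\GF(z)\GF(w)=\frac12\operatorname{Re}\sum_{k\ge1}\frac{(z\bar w)^k}{k}
 =-\frac12\log|1-z\bar w| .
\]
We have $|1-r^2e^{it}|^2=(1-r^2)^2+4r^2\sin^2(t/2)$ and $1-r^2\asymp1/K$.
Hence, for $x,y\in\Z_K$,
\begin{equation}\label{eq:logcor}
 \E\,\GF(x)\GF(y)=\frac12\log\frac{K}{1+d(x,y)}+O(1).
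\end{equation}

\begin{proposition}\label{prop:gauss}
For each fixed $p>2$, $\ \sup_{N\ge2}\E|F_p(\GF)-m_N|<\infty$.
\end{proposition}

This statement involves no random matrices, and we claim no novelty for it.
See \cite{Bra,BZ,Aco,DRZ} for maxima of logarithmically correlated Gaussian
fields, and \cite{HS,Mad,MRV} for low temperature partition functions. We
prove it in the appendix, so that Theorem~\ref{thm} does not depend on any
earlier result about extremes.

\subsection{Comparison with the Gaussian field}

Everything we need about $U_N$ is contained in the next statement.

\begin{proposition}\label{prop:compare}
There are jointly defined random polynomials $P$ and $Q$, of degree at most
$N$, such that $P$ has the law of $z\mapsto\det(1-zU_N)$, the vector
$X=(\log|Q(z)|)_{z\in\Lambda}$ is integrable, and the following hold.
\begin{enumerate}
\item[(a)] $|P|\le2|Q|$ on $\T$, and $\E[\,\log|P(z)|\mid Q\,]=X(z)$ for
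$z\in\Lambda$.
\item[(b)] $\E\phi(X)\le\E\phi(\GF)$ for every convex Lipschitz function
$\phi:\R^\Lambda\to\R$.
\item[(c)] $\E F_4(X)\ge\E F_4(\GF)-O(1)$.
\end{enumerate}
\end{proposition}

In effect $X$ is a conditional expectation of $\GF$, and the remainder
$\GF-X$ has a bounded conditional exponential moment at each point. Part (b)
is then Jensen's inequality for $\phi$, and part (c) is Jensen's inequality
for the logarithm.

\subsection{Organization and notation}

Section~\ref{sec:main} deduces Theorem~\ref{thm} from the two propositions.
Section~\ref{sec:szego} proves Proposition~\ref{prop:compare}, and
Appendix~\ref{app} proves Proposition~\ref{prop:gauss}. Apart from textbook
facts, we quote three results: the Killip--Nenciu model, the strong Szeg\H{o}
theorem and the ballot theorem. Each is stated where it is used.

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ when also $g\ll f$. Implied
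constants are absolute, except that in the appendix they may depend on $p$.
We write $t_+=\max(t,0)$ and $\E[Y;A]=\E[Y\one_A]$.

\section{Bounds for the maximum of the CUE field}\label{sec:main}

Take $P,Q,X$ from Proposition~\ref{prop:compare}, and realize $\UF^*$ as
$\max_\T\log|P|$.

\subsection{Upper bound}

By part (a), Lemma~\ref{lem:grid} and \eqref{eq:sandwich},
\[
 \UF^*\le\max X+\log26\le F_3(X)+\log26 .
\]
The function $(F_3-m_N)_+$ is convex and Lipschitz. So part (b) and
Proposition~\ref{prop:gauss} give
\begin{equation}\label{eq:ub}
 \E(\UF^*-m_N)_+\le\E(F_3(\GF)-m_N)_++\log26\ll1 .
\end{equation}

\subsection{Lower bound}

The maximum principle gives $\UF^*\ge\max_\Lambda\log|P|$. By part (a) and
Jensen's inequality, $\E\UF^*\ge\E\max X$. Now use \eqref{eq:sandwich}, then
part (c) for $F_4$ and part (b) for $F_3$, and finally
Proposition~\ref{prop:gauss}:
\begin{equation}\label{eq:lb}
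\begin{aligned}
 \E\UF^*&\ge4\,\E F_4(X)-3\,\E F_3(X)\\
 &\ge4\,\E F_4(\GF)-3\,\E F_3(\GF)-O(1)\ \ge\ m_N-O(1).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
Since $|t|=2t_+-t$, the bounds \eqref{eq:ub} and \eqref{eq:lb} give
$\E|\UF^*-m_N|\ll1$. The convergence in probability follows from Markov's
inequality.
\end{proof}

\section{Szeg\H{o} recursion and Gaussian comparison}\label{sec:szego}

Let $\eta,\alpha_0,\alpha_1,\dots$ be independent, rotationally invariant
complex random variables. Here $|\eta|=1$, and $|\alpha_k|^2$ has density
$(k+1)(1-t)^k$ on $(0,1)$, so that
\[
 s_k:=\E|\alpha_k|^2=\frac1{k+2}.
\]
Define polynomials $\Phi_k,\Phi_k^*$ of degree at most $k$ by
$\Phi_0=\Phi_0^*=1$ and
\[
 \Phi_{k+1}(z)=z\Phi_k(z)-\bar\alpha_k\Phi_k^*(z),\qquad
 \Phi_{k+1}^*(z)=\Phi_k^*(z)-\alpha_kz\Phi_k(z).
\]

\begin{theorem}[Killip--Nenciu]\label{thm:KN}
For every $M\ge1$, the polynomial
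$P_M(z)=\Phi_{M-1}^*(z)-\eta z\Phi_{M-1}(z)$ has the law of
$z\mapsto\det(1-zU_M)$.
\end{theorem}

This is \cite[Theorem 1 and Proposition B.2]{KN} with $\beta=2$; see
\cite[Section 2.1]{CMN} for this formulation.

In terms of $b_k(z)=z\Phi_k(z)/\Phi_k^*(z)$, we have $b_0=z$ and
\begin{equation}\label{eq:rec}
 \Phi_{k+1}^*=\Phi_k^*(1-\alpha_kb_k),\qquad
 b_{k+1}=z\,\frac{b_k-\bar\alpha_k}{1-\alpha_kb_k},\qquad
 P_M=\Phi_{M-1}^*(1-\eta b_{M-1}).
\end{equation}
The map $b\mapsto(b-\bar\alpha_k)/(1-\alpha_kb)$ preserves the closed unit
disk. By induction, for $|z|\le1$,
\begin{equation}\label{eq:disk}
 \Phi_k^*(z)\ne0,\qquad|b_k(z)|\le|z|,\qquad
 |P_M(z)|\le2|\Phi_{M-1}^*(z)| .
\end{equation}

We take $P=P_N$ and $Q=\Phi_{N-1}^*$. Put
$\filt=\sigma(\alpha_0,\dots,\alpha_{N-2})$, and for $M\ge N$ let
$Y_M=(\log|P_M(z)|)_{z\in\Lambda}$. Note that the grid $\Lambda$ depends on
$N$ and not on $M$. For $z\in\Lambda$, \eqref{eq:rec} writes $Y_M(z)-X(z)$ as
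the sum of the bounded variables $\log|1-\alpha_kb_k|$, $N-1\le k\le M-2$, and
$\log|1-\eta b_{M-1}|$. Each has conditional mean zero given the earlier
coefficients, by rotation invariance and the mean value property. Thus
\begin{equation}\label{eq:mart}
 \E[Y_M\mid\filt]=X,\qquad M\ge N.
\end{equation}
For the same reason $X$ is a finite sum of bounded variables.

The next lemma is the only quantitative estimate we make on the matrix model.

\begin{lemma}\label{lem:fourth}
Uniformly in $M\ge N\ge2$ and $z\in\Lambda$,
\[
 \E\bigl[e^{4Y_M(z)}\mid\filt\bigr]\ll e^{4X(z)} .
\]
\end{lemma}

\begin{proof}
The variables $1,\alpha_k,\alpha_k^2$ are orthogonal in $L^2$, and
$\E|\alpha_k|^4\le s_k$. So for fixed $|b|\le1$,
\begin{align*}
 \E|1-\alpha_kb|^4
 &=\E\bigl|1-2b\alpha_k+b^2\alpha_k^2\bigr|^2\le1+5s_k|b|^2,\\
 \E|1-\alpha_kb|^2|b-\bar\alpha_k|^2
 &=\E\bigl|\bar b-(1+|b|^2)\alpha_k+b\alpha_k^2\bigr|^2\le|b|^2+5s_k .
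\end{align*}
For $k\ge N-1$, set $u_k=\E[\,|\Phi_k^*(z)|^4\mid\filt]$ and
$v_k=\E[\,|\Phi_k^*(z)|^4|b_k(z)|^2\mid\filt]$. By \eqref{eq:rec} and the two
bounds above,
\[
 u_{k+1}\le u_k+5s_kv_k,\qquad v_{k+1}\le r^2(v_k+5s_ku_k).
\]
Let $\lambda=5/(1-r^2)$, so that $5+\lambda r^2=\lambda$ and $\lambda\le5N$,
and put $w_k=u_k+\lambda s_kv_k$. Since $s_{k+1}\le s_k$,
\[
 w_{k+1}\le u_k+(5+\lambda r^2)s_kv_k+5\lambda s_k^2u_k
 \le(1+5\lambda s_k^2)\,w_k .
\]
Now $\sum_{k\ge N-1}s_k^2\le1/N$ and $w_{N-1}\le6|Q(z)|^4$. Hence
$u_{M-1}\le w_{M-1}\le6e^{25}|Q(z)|^4$, and the last inequality in
\eqref{eq:disk} finishes the proof.
\end{proof}

We now let $M\to\infty$ with $N$ fixed. The strong Szeg\H{o} theorem
\cite[Chapter 6]{Sim} states that, for a smooth function $g:\T\to\R$ with
$\hat g(0)=0$,
\[
 \lim_{M\to\infty}\E e^{\tr g(U_M)}
 =\exp\Bigl(\sum_{k\ge1}k|\hat g(k)|^2\Bigr).
\]

\begin{lemma}\label{lem:limit}
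If $\phi:\R^\Lambda\to\R$ is Lipschitz, then $\E\phi(Y_M)\to\E\phi(\GF)$ as
$M\to\infty$.
\end{lemma}

\begin{proof}
For real $(t_z)_{z\in\Lambda}$, take $g(\omega)=\sum_zt_z\log|1-z\omega|$.
Then $\hat g(0)=0$ and $\hat g(k)=-\frac1{2k}\sum_zt_zz^k$ for $k\ge1$, so
$\sum_{k\ge1}k|\hat g(k)|^2$ is half the variance of $\sum_zt_z\GF(z)$. By
Theorem~\ref{thm:KN}, the Laplace transform of $Y_M$ therefore converges at
every point to that of $\GF$. This gives both convergence in law and uniform
integrability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
The law of $P$ is given by Theorem~\ref{thm:KN}. Part (a) follows from
\eqref{eq:disk} and \eqref{eq:mart} with $M=N$. For convex Lipschitz $\phi$,
\eqref{eq:mart} and Jensen's inequality give $\E\phi(X)\le\E\phi(Y_M)$. By
concavity of the logarithm and Lemma~\ref{lem:fourth},
\[
 \E[F_4(Y_M)\mid\filt]
 \le\frac14\log\sum_{z\in\Lambda}\E\bigl[e^{4Y_M(z)}\mid\filt\bigr]
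 \le F_4(X)+O(1).
\]
Take expectations, and let $M\to\infty$ in both inequalities using
Lemma~\ref{lem:limit}. This proves (b) and (c).
\end{proof}

\appendix
\section{Free energy of the Gaussian field}\label{app}

We prove Proposition~\ref{prop:gauss}. Fix $p>2$ and put
\[
 m=n\log2-\tfrac34\log n=m_N+O(1).
\]
Following Bramson and Zeitouni \cite{BZ}, we compare $\GF$ from above with a
branching random walk, and from below with a rotation invariant modification
of it.

\subsection{Comparison and concentration}

The first lemma is the usual interpolation behind the Sudakov--Fernique
inequality; see \cite{Cha}.

\begin{lemma}\label{lem:SF}
Let $H,H'$ be centered Gaussian vectors with the same finite index set.
Suppose that $\E(H(x)-H(y))^2\le\E(H'(x)-H'(y))^2+c$ for all $x,y$. Then
$\E F_p(H)\le\E F_p(H')+pc/4$.
\end{lemma}

\begin{proof}
Take $H,H'$ independent. Let $H_t=\sqrt{1-t}\,H+\sqrt t\,H'$ and
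$\pi_x=e^{pH_t(x)}/\sum_ye^{pH_t(y)}$. The Hessian of $F_p$ at $H_t$ is
$p(\pi_x\delta_{xy}-\pi_x\pi_y)$. Gaussian integration by parts gives, for
$0<t<1$,
\[
 \frac{d}{dt}\E F_p(H_t)=\frac p4\sum_{x,y}\E[\pi_x\pi_y]
 \Bigl(\E(H'(x)-H'(y))^2-\E(H(x)-H(y))^2\Bigr)\ge-\frac{pc}4 .
\]
Integrate over $t$.
\end{proof}

Call a centered Gaussian field $H$ on $\Z_K$ \emph{log-correlated} if it
satisfies \eqref{eq:logcor} in place of $\GF$. Such a field has
\begin{equation}\label{eq:incr}
 \E H(x)^2=\tfrac12\log K+O(1),\qquad
 \E(H(x)-H(y))^2=\log(1+d(x,y))+O(1).
\end{equation}
The next lemma uses the two-copy argument of Dekking and Host \cite{DH}.

\begin{lemma}\label{lem:conc}
If $H$ is log-correlated, then $\E|F_p(H)-\E F_p(H)|\ll1$.
\end{lemma}

\begin{proof}
Let $H_0,H_1$ be independent copies of $H$. For $0\le x<K$ and $i\in\{0,1\}$,
put $\tilde H(x,i)=H_i(x)$ and $\psi(x,i)=\lfloor x/4\rfloor+iK/2\in\Z_K$. We
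have
\[
 1+d(x,y)\le4\bigl(1+d(\psi(x,i),\psi(y,i))\bigr),\qquad
 d(\psi(x,0),\psi(y,1))\ge K/4 .
\]
So by \eqref{eq:incr}, Lemma~\ref{lem:SF} applies to the pair
$\tilde H$, $H\circ\psi$ with $c=O(1)$. As $\psi$ is at most four-to-one,
\[
 \E\max_{i}F_p(H_i)\le\E F_p(\tilde H)\le\E F_p(H\circ\psi)+O(1)
 \le\E F_p(H)+O(1).
\]
The left side equals $\E F_p(H)+\frac12\E|F_p(H_0)-F_p(H_1)|$. Hence
$\E|F_p(H_0)-F_p(H_1)|\ll1$, and Jensen's inequality gives the claim.
\end{proof}

\subsection{The ballot theorem}

Let $(B_k)_{k\ge0}$ be a random walk from $0$ with centered Gaussian steps of
variance $\sigma^2=\frac12\log2$.

\begin{theorem}[Ballot theorem]\label{thm:ballot}
For integers $k\ge0$ and real $w,y\ge0$,
\[
 \Pr\bigl(w+B_j\ge0\ \ \forall j\le k,\ \ w+B_k\in[y,y+1]\bigr)
 \ll\frac{(1+w)(1+y)}{(1+k)^{3/2}} .
\]
For $w=y=0$ the two sides are of the same order.
\end{theorem}

The upper bound is \cite[Lemma 2.2]{AS}. For the lower bound when $k\ge2$,
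require $B_1\in[1,2]$ and embed the remaining steps in a Brownian motion. By
the reflection principle, a Brownian motion from $w\in[1,2]$ stays positive up
to time $t\ge\sigma^2$ and ends in $[0,1]$ with probability
$\int_0^1(2\pi t)^{-1/2}e^{-(y-w)^2/2t}(1-e^{-2wy/t})\,dy\gg t^{-3/2}$.

Summing the upper bound over integers $y$ gives, uniformly for $\kappa$
bounded below by a positive constant,
\begin{equation}\label{eq:ballot}
 \E\bigl[e^{-\kappa(w+B_k)};\ w+B_j\ge0\ \ \forall j\le k\bigr]
 \ll(1+w)(1+k)^{-3/2}.
\end{equation}

Next we add a drift. Let $V_k=km/n-B_k$, and set
\[
 \mu=\frac{m}{n\sigma^2}=2-\frac{3\log n}{2n\log2}\in[1.2,\,2].
\]
The law of $(V_j)_{j\le k}$ has density $e^{\mu B_k-k\mu^2\sigma^2/2}$ with
respect to that of $(B_j)_{j\le k}$, and
$\mu^2\sigma^2/2=\log2-\frac{3\log n}{2n}+O(n^{-2}\log^2n)$. Hence, for
$0\le k\le n$ and measurable $f\ge0$,
\begin{equation}\label{eq:tilt}
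 2^k\,\E f(V_0,\dots,V_k)\asymp
 n^{3k/(2n)}\,\E\bigl[e^{\mu B_k}f(B_0,\dots,B_k)\bigr].
\end{equation}
For $0\le k\le n$ and $w\ge0$, define
\[
 \rho_k=\Bigl(\frac{n^{k/n}}{1+k}\Bigr)^{3/2},\qquad
 h_k(w)=2^k\,\E\bigl[e^{-p(w+V_k)};\ w+V_j\ge0\ \ \forall j\le k\bigr].
\]
By \eqref{eq:tilt}, \eqref{eq:ballot} with $\kappa=p-\mu\ge p-2$, and the
lower bound in Theorem~\ref{thm:ballot},
\begin{equation}\label{eq:h}
 h_k(w)\ll(1+w)e^{-\mu w}\rho_k,\qquad h_n(0)\gg1 .
\end{equation}
Convexity of $t\mapsto n^t$ gives $n^{k/n}\le1+k$, so $\rho_k\le1$. Also
$\rho_k\rho_{n-k}\ll(1+\min(k,n-k))^{-3/2}$. Therefore, for each fixed
$\theta\in(\frac23,1]$,
\begin{equation}\label{eq:rho}
 \sum_{k=0}^n\rho_k\rho_{n-k}^{\theta}
 \le\sum_{k=0}^n(\rho_k\rho_{n-k})^\theta\ll1 .
\end{equation}

\subsection{Two branching fields}

Let $\xi_{j,y}$, for $1\le j\le n$ and $y\in\Z_K$, be independent centered
Gaussian variables of variance $\sigma^2$. Given sets $I_j(x)\subset\Z_K$ of
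size $2^{n-j}$, put
\[
 B_k(x)=\sum_{j=1}^k2^{-(n-j)/2}\sum_{y\in I_j(x)}\xi_{j,y},\qquad
 V_k(x)=\frac{km}n-B_k(x).
\]
For each $x$, these are copies of the walks $B$ and $V$. We use two choices of
$I_j(x)$.

First, let $I_j(x)$ be the dyadic block of size $2^{n-j}$ in $\{0,\dots,K-1\}$
that contains $x$, and write $R(x)=B_n(x)$. This is branching random walk. If
the smallest dyadic block containing $x$ and $y$ has size $2^\ell$, then
\begin{equation}\label{eq:R}
 \E(R(x)-R(y))^2=\ell\log2\ge\log(1+d(x,y)).
\end{equation}

Second, let $I_j(x)=\{x,x+1,\dots,x+2^{n-j}-1\}\subset\Z_K$, and write
$S(x)=B_n(x)$. This is the modified branching random walk of \cite{BZ}. It is
log-correlated, because
\[
 \E S(x)S(y)=\sigma^2\sum_{i=0}^{n-1}\bigl(1-2^{-i}d(x,y)\bigr)_+
 =\frac12\log\frac K{1+d(x,y)}+O(1).
\]

\subsection{Upper bound}

We take a fractional moment, as in \cite{HS}, and split each path at its
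minimum, as in \cite{Aid,Mad}.

\begin{lemma}\label{lem:upper}
$\E F_p(R)\le m+O(1)$.
\end{lemma}

\begin{proof}
Since $F_p$ is nonincreasing in $p$, we may assume $2<p<3$. Fix
$\theta\in(\frac23,\frac2p)$. We may also assume that $n$ is large, so that
$\mu-p\theta\ge(2-p\theta)/2>0$. Let
\[
 Z=\sum_xe^{-pV_n(x)}=e^{p(F_p(R)-m)} .
\]
By Jensen's inequality $p\theta(\E F_p(R)-m)\le\log\E Z^\theta$, so it is
enough to show that $\E Z^\theta\ll1$.

Let $D$ be one of the $2^k$ dyadic blocks of size $2^{n-k}$. For $j\le k$, the
value $V_j(x)$ is the same for all $x\in D$; call it $V_j(D)$. Put
\[
 Z_D=\sum_{x\in D}e^{-p(V_n(x)-V_k(D))}\,
 \one\{V_j(x)\ge V_k(D)\ \ \forall j\in[k,n]\}.
\]
Then $Z_D$ is independent of $(V_j(D))_{j\le k}$, and
$\E Z_D^\theta\le(\E Z_D)^\theta=h_{n-k}(0)^\theta\ll\rho_{n-k}^\theta$. Every
path $(V_j(x))_{0\le j\le n}$ attains its minimum at some time $k$, so
\[
 Z\le\sum_{k=0}^n\ \sum_{|D|=2^{n-k}}e^{-pV_k(D)}\,
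 \one\{V_k(D)\le V_j(D)\ \ \forall j\le k\}\,Z_D .
\]
By subadditivity of $t\mapsto t^\theta$ and \eqref{eq:tilt},
\[
 \E Z^\theta\ll\sum_{k=0}^n\rho_{n-k}^\theta\,n^{3k/(2n)}\,
 \E\bigl[e^{(\mu-p\theta)B_k};\ B_k\le B_j\ \ \forall j\le k\bigr].
\]
The reversed walk $(B_{k-j}-B_k)_{j\le k}$ has the law of $(B_j)_{j\le k}$. It
ends at $-B_k$, and it is nonnegative on the event in the last expectation. By
\eqref{eq:ballot}, that expectation is $O((1+k)^{-3/2})$. Thus
$\E Z^\theta\ll\sum_k\rho_k\rho_{n-k}^\theta\ll1$ by \eqref{eq:rho}.
\end{proof}

\subsection{Lower bound}

Here we use Bramson's second moment method \cite{Bra}.

\begin{lemma}\label{lem:lower}
$\E F_p(S)\ge m-O(1)$.
\end{lemma}

\begin{proof}
With the second choice of $I_j(x)$, let
\[
 T(x)=e^{-pV_n(x)}\one\{V_j(x)\ge0\ \ \forall j\le n\},\qquad
 Z=\sum_xT(x)\le e^{p(F_p(S)-m)} .
\]
By \eqref{eq:h}, $\E Z=h_n(0)\gg1$.

Given $x,y$, let $k$ be the largest integer in $[0,n]$ with $d(x,y)<2^{n-k}$.
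For $j>k$, the arcs $I_j(x)$ and $I_j(y)$ are disjoint. So, given the
variables $\xi_{j,\cdot}$ with $j\le k$, the terms $T(x)$ and $T(y)$ are
independent. Their conditional means are $g(x)$ and $g(y)$, where
\[
 g(x)=2^{k-n}h_{n-k}(V_k(x))\,\one\{V_j(x)\ge0\ \ \forall j\le k\}.
\]
These have the same law, so $\E T(x)T(y)=\E g(x)g(y)\le\E g(x)^2$ by the
Cauchy--Schwarz inequality. By \eqref{eq:h} and \eqref{eq:tilt},
\begin{align*}
 \E g(x)^2
 &\ll4^{k-n}\rho_{n-k}^2\,
 \E\bigl[(1+V_k)^2e^{-2\mu V_k};\ V_j\ge0\ \ \forall j\le k\bigr]\\
 &\ll2^{k-2n}\rho_{n-k}^2\,n^{3k/(2n)}\,
 \E\bigl[(1+B_k)^2e^{-\mu B_k};\ B_j\ge0\ \ \forall j\le k\bigr]\\
 &\ll2^{k-2n}\rho_{n-k}^2\,\rho_k .
\end{align*}
The last step uses \eqref{eq:ballot} and the bound
$(1+w)^2e^{-\mu w}\ll e^{-w}$ for $w\ge0$. At most $2^{2n-k+1}$ pairs $(x,y)$
have a given value of $k$. So $\rho_{n-k}\le1$ and \eqref{eq:rho} give
$\E Z^2\ll\sum_k\rho_k\rho_{n-k}\ll1$.

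By the Paley--Zygmund inequality, $\Pr(Z\ge\frac12\E Z)\gg1$. Hence there are
$c,C>0$, depending only on $p$, such that $\Pr(F_p(S)\ge m-C)\ge c$. It
follows that
\[
 c\,\bigl(m-C-\E F_p(S)\bigr)_+\le\E|F_p(S)-\E F_p(S)|,
\]
and the right side is bounded by Lemma~\ref{lem:conc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Both $\GF$ and $S$ are log-correlated. By \eqref{eq:incr}, \eqref{eq:R} and
Lemma~\ref{lem:SF},
\[
 \E F_p(S)-O(1)\le\E F_p(\GF)\le\E F_p(R)+O(1).
\]
Lemmas~\ref{lem:upper} and \ref{lem:lower} now give $\E F_p(\GF)=m_N+O(1)$,
and Lemma~\ref{lem:conc}, applied to $\GF$, finishes the proof.
\end{proof}

\end{document}
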